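\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
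\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Symplectomorphisms via mutations]{Symplectomorphisms of mirrors to log Calabi--Yau surfaces via mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the Weinstein four-manifold mirror to a log Calabi--Yau surface $(Y,D)$. Hacking and Keating showed that tensoring with a line bundle which is trivial on $D$, and pushing forward by an automorphism which fixes $D$ pointwise, are both mirror to compactly supported symplectomorphisms of $M$. We give a single short argument for the two statements. Either autoequivalence changes a standard exceptional collection on $Y$ by a braid. As the autoequivalence does nothing on $D$, that braid lifts to the mirror Lefschetz fibration. The lift has the required action because every line bundle occurs among the mutations of the collection. The argument needs no torus fibrations, spherical objects or Torelli theorem.
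\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and main theorem}

Mirror symmetry predicts that symmetries of a derived category of coherent sheaves should often come from symplectomorphisms of the mirror. Hacking and Keating \cite{HK2} confirmed this for two basic families of autoequivalences of log Calabi--Yau surfaces, and so found compactly supported mapping classes of Weinstein manifolds which are not products of Dehn twists. The purpose of this paper is to give a simpler proof of their main theorem.

\subsubsection*{Mirror symmetry context}
Let $Y$ be a smooth projective rational surface over $\bC$, let $D \in |-K_Y|$ be a singular nodal curve, and set $U = Y \setminus D$. Assume that the pair has the distinguished complex structure, meaning that the mixed Hodge structure on $H_2(U)$ is split. Its mirror is a Lefschetz fibration $w \colon M \to \bC$ on a Weinstein four-manifold, whose fibre $\Sigma$ is a punctured torus. By \cite{HK1} there are compatible equivalences
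\[
D^\pi \cF(\Sigma) \simeq \Perf(D), \qquad D^b \cF(w) \simeq D(Y), \qquad D^b \cW(M) \simeq D(U),
\]
involving the compact Fukaya category of $\Sigma$, the directed Fukaya category of $w$ and the wrapped Fukaya category of $M$. We fix these throughout; Section \ref{sec:background} has the details.

\subsubsection*{Main theorem}

\begin{theorem}\label{thm:main}
Let $(Y,D)$ be any log Calabi--Yau surface with maximal boundary and distinguished complex structure, with mirror $w \colon M \to \bC$.
\begin{enumerate}
\item For every $\cL \in \Pic Y$ with $\cL|_D \simeq \cO_D$, there is a compactly supported symplectomorphism $\sigma_\cL$ of $M$ whose actions on $D^b\cW(M)$ and $D^b\cF(w)$ correspond to $\otimes \cL$ on $D(U)$ and $D(Y)$.
\item For every $\varphi \in \Aut Y$ which fixes $D$ pointwise, there is a compactly supported symplectomorphism $\check{\varphi}$ of $M$ whose actions on $D^b\cW(M)$ and $D^b\cF(w)$ correspond to $\varphi_*$ on $D(U)$ and $D(Y)$.
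\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{HK2}, with one addition. Part (1) is stated there for $D(U)$, and its extension to $D(Y)$ is left with an ambiguity of $\otimes \cO(D)$ when $D$ is semi-definite; see the remark following \cite[Theorem 5.5]{HK2}. That case needs no separate treatment here.

\begin{example}
Suppose that $D$ is a cycle of $(-2)$ curves, so that $\cL = \cO(D)$ is trivial on $D$. Our construction gives $\sigma_\cL$ as the lift of a full twist of all the critical values of $w$, in keeping with Kontsevich's description of the Serre functor as total monodromy. It acts trivially on $D^b\cW(M)$, and with infinite order on $D^b\cF(w)$.
\end{example}

The two parts have separate proofs in \cite{HK2}. For (1), Hacking and Keating translate along the fibres of an almost-toric fibration on $M$. To identify the resulting functor, they classify Lagrangian sections, compute the action on $K$-theory, and construct Lagrangian spheres mirror to line bundles on $(-2)$ curves. They then apply the results of Uehara and Ishii--Uehara on autoequivalences and the Torelli theorem of Gross--Hacking--Keel. For (2), they factor $\varphi$ into elementary transformations between toric models, and match each of these with an explicit sequence of Hurwitz moves. We use none of these steps. Our inputs are the equivalences of \cite{HK1}, which are needed to state the theorem, and standard facts about surfaces, derived categories and Lefschetz fibrations.

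Later work extends the constructions of \cite{HK2} to symplectomorphisms which need not have compact support: see \cite{KW} for automorphisms of $U$, and \cite[Proposition 2.49]{HK3} for line bundles on degenerate K3 surfaces.

\subsection{Construction sketch}

Write $\Phi$ for either $\otimes \cL$ or $\varphi_*$, and let $\cE$ be the exceptional collection on $Y$ which is mirror to a basis of thimbles of $w$.

\subsubsection*{Mutations}
We first show that $\Phi(\cE)$ is obtained from $\cE$ by mutations, and so determines a braid (Proposition \ref{prop:class}). For line bundles this is a quick induction. Tensoring with the canonical bundle is always a composite of mutations, and the Picard group of a blow-up is generated by the canonical class and by pullbacks. For automorphisms, we show that the mutation class of $\cE$ does not depend on how $Y$ is blown down. This comes down to joining any two $(-1)$ curves by a sequence in which consecutive curves are disjoint.

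The independence statement is known. It follows from Kuleshov--Orlov \cite{KO} for del Pezzo surfaces, is proved for toric models in \cite[Section 3.4]{HK1}, and holds in general by Elagin--Schneider--Shinder \cite[Example 1.4]{ESS}, who check it on Sarkisov links. See also \cite{Krah} for mutations of collections of line bundles on blow-ups of $\bP^2$. We give a short direct proof. Its idea of varying the polarisation comes from Hacon--McKernan's approach to the Sarkisov programme \cite{HM}.

\subsubsection*{Lifting braids}
Since $\Phi$ does not change restrictions to $D$, the braid does not change the vanishing cycles as objects of $\cF(\Sigma)$. On a surface this forces it to preserve their isotopy classes (Lemma \ref{lem:curves}). It therefore lifts to a compactly supported symplectomorphism $\psi$ of $M$ (Proposition \ref{prop:lift}). We never have to compute the braid, or any vanishing cycle.

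Lifting a braid is also how $\check\varphi$ is built in \cite[Theorem 6.1]{HK2}, which is the closest precedent for our argument. For earlier versions, see \cite{AMP} and \cite[Proposition 2.5]{Keating}. We include a proof, combining Kas' uniqueness argument for Lefschetz fibrations \cite{Kas} with the methods of Thurston and Moser.

\subsection{HMS action}
The functors $\psi_*$ and $\Phi$ agree on the members of $\cE$ up to shift, and hence on all of their mutations (cf.~\cite[Lemma 5.7]{CHS}). These include every line bundle on $Y$. As in Bondal--Orlov's reconstruction theorem \cite{BO}, line bundles detect points, so the two functors differ by an automorphism of $Y$. Restriction to $D$ shows that this automorphism is trivial (Proposition \ref{prop:identity}).

\begin{remark}
The maps of \cite{HK2} are named Lagrangian translations and nodal slide recombinations, after their almost-toric descriptions. We do not claim that ours are isotopic to them. Nor do we reprove the further results of that paper on relations in $\pi_0 \operatorname{Symp}_c(M)$.
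\end{remark}

\subsection*{Organisation of the paper}
Section \ref{sec:Bside} contains the algebraic geometry. Section \ref{sec:background} states what we assume about Fukaya categories and mirror symmetry. Section \ref{sec:Aside} constructs the symplectomorphisms and proves Theorem \ref{thm:main}.

\subsection*{Notation and conventions}
\emph{B-side.} The letter $X$ denotes a smooth projective rational surface, $K$ its canonical class and $\rho$ its Picard rank. We write $D(X) = D^b\Coh(X)$, and $\iota \colon D \to Y$, $j \colon U \to Y$ for the inclusions. All functors are derived, exact and $\bC$-linear.

\emph{A-side.} Fukaya categories are $\bZ$-graded, with coefficients in $\bC$. We restrict $w$ to a large closed disc $\bD$ and take $M$ to be compact, with corners. A map has compact support if it is the identity near the boundary.

\section{Exceptional collections and autoequivalences of $D^b\Coh(Y)$}\label{sec:Bside}

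\subsection{Sequences of $(-1)$ curves}

We use the cone theorem in the following form \cite[Theorems 1.24 and 1.28]{KM}: if $\rho \geq 3$, the closed cone of curves of $X$ is generated by its part on which $K \geq 0$ together with the classes of $(-1)$ curves.

\begin{lemma}\label{lem:linked}
Assume that $\rho \geq 4$. Then any two $(-1)$ curves on $X$ can be joined by a sequence of $(-1)$ curves in which consecutive terms are disjoint.
\end{lemma}

\begin{proof}
Call two curves \emph{linked} if there is such a sequence. First, $C$ and $C'$ are linked whenever $C \cdot C' \leq 1$. Only the case $C \cdot C' = 1$ needs an argument. Contracting $C$ then turns $C'$ into a smooth rational curve of square zero, so $C + C'$ is a fibre of a ruling $X \to \bP^1$ \cite[Proposition V.4.3]{BHPV}. As $\rho \geq 4$, there is a second reducible fibre. It contains a $(-1)$ curve, which is disjoint from $C$ and $C'$.

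Let $\cA$ be the real ample cone of $X$ with the line $\bR K$ removed. It is connected. For $H \in \cA$ and a $(-1)$ curve $C$, put
\[
m(H) = \min \{ H \cdot C' \mid C' \text{ a } (-1) \text{ curve} \}, \qquad \cA_C = \{ H \in \cA \mid H \cdot C = m(H) \}.
\]
For a fixed ample class $H_0$, only finitely many $(-1)$ curves have $H_0$-degree below a given bound. For $H$ close to $H_0$, the class $H - \frac12 H_0$ is ample, so $H \cdot C \geq \frac12 H_0 \cdot C$ for all $C$. Thus the minimum exists, and the $\cA_C$ form a locally finite closed cover of $\cA$. Each $\cA_C$ is non-empty: add to an ample class a large multiple of the pullback of an ample class under the contraction of $C$.

Since $\cA$ is connected, it now suffices to show that $C$ and $C'$ are linked whenever there is a class $H \in \cA_C \cap \cA_{C'}$. By the cone theorem, $H + m(H) K$ is nef. It is non-zero, as $H \notin \bR K$, and it is orthogonal to $C + C'$. The Hodge index theorem gives $(C+C')^2 \leq 0$, that is, $C \cdot C' \leq 1$.
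\end{proof}

\subsection{Standard collections}

For full exceptional collections on $X$, write $\cE \sim \cE'$ if one is obtained from the other by mutations and by shifts of individual terms. Autoequivalences commute with mutations, so $\Auteq D(X)$ acts on the set of these \emph{mutation classes}. Mutating the first object through all the others applies the inverse Serre functor to it, up to shift \cite{Bondal}:
\begin{equation}\label{eq:serre}
(E_0, E_1, \ldots, E_n) \sim (E_1, \ldots, E_n, E_0(-K)).
\end{equation}
Repeating this $n+1$ times shows that $\otimes \cO(K)$ preserves every mutation class.

\begin{definition}\label{def:standard}
The \emph{standard} collections on $X$ are the following full exceptional collections, defined by induction on $\rho$.
\begin{itemize}
\item For any toric structure on $X$, with boundary components $B_1, \ldots, B_m$ in cyclic order, the \emph{toric} collection (see \cite{HP} or \cite[Section 2.3]{HK1})
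\[
\cT(B_1, \ldots, B_m) = \big( \cO, \cO(B_1), \cO(B_1+B_2), \ldots, \cO(B_1 + \cdots + B_{m-1}) \big).
\]
\item For any contraction $\pi \colon X \to X'$ of a $(-1)$ curve $C$, and any standard collection $\cE'$ on $X'$, Orlov's collection \cite{Orlov}
\[
\Bl_C \cE' = \big( \cO_C(C), \pi^* \cE' \big).
\]
\end{itemize}
\end{definition}

Standard collections exist, because $\bP^2$ and the Hirzebruch surfaces are toric. Each of them contains $\cO$. For toric ones we have two moves. Since $-K = \sum B_i$, relation \eqref{eq:serre} reads
\begin{equation}\label{eq:rotate}
\cT(B_1, \ldots, B_m) \sim \cT(B_2, \ldots, B_m, B_1) \otimes \cO(B_1).
\end{equation}
If $B_1$ is a $(-1)$ curve, with contraction $\pi$, then
\begin{equation}\label{eq:contract}
\cT(B_1, \ldots, B_m) \sim \Bl_{B_1} \cT(\pi B_2, \ldots, \pi B_m).
\end{equation}
Indeed, the pair $(\cO, \cO(B_1))$ mutates to $(\cO_{B_1}(B_1), \cO)$, and for $2 \leq i \leq m-1$ we have $\pi^*(\pi B_2 + \cdots + \pi B_i) = B_1 + \cdots + B_i$.

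\begin{proposition}\label{prop:class}
All standard collections on $X$ lie in a single mutation class $\fS(X)$. This class is preserved by $\Pic X$ and by $\Aut X$.
\end{proposition}

\begin{proof}
Automorphisms take standard collections to standard collections, so the claim about $\Aut X$ follows from the first assertion. We prove the rest by induction on $\rho$.

\emph{The case $\rho = 1$.} The only standard collection on $\bP^2$ is $(\cO, \cO(1), \cO(2))$. By \eqref{eq:serre}, it is equivalent to its twist by $\cO(1)$.

\emph{The case $\rho = 2$.} Here $X = \bF_a$. Fix a ruling, with fibre class $F$. For divisor classes $R, S$ with $(S - R) \cdot F = 1$, Orlov's projective bundle formula \cite{Orlov} gives a full exceptional collection
\[
[R,S] = \big( \cO(R), \cO(R+F), \cO(S), \cO(S+F) \big).
\]
By the Euler sequence of $\bP^1$, the pair $(\cO, \cO(F))$ mutates to $(\cO(F), \cO(2F))$. Hence $[R+F,S] \sim [R,S] \sim [R,S+F]$, and the class of $[R,S]$ depends only on the integer $R \cdot F$. Two applications of \eqref{eq:serre} give $[R,S] \sim [S, R-K]$, which raises this integer by one. So the $[R,S]$ all lie in one class, which is therefore preserved by $\Pic X$.

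The boundary of a toric structure on $X$ alternates between fibres and sections. If $B_1$ is a fibre then $\cT(B_1, \ldots, B_4) = [0, F + B_2]$, and \eqref{eq:rotate} reduces the other case to this one. The only remaining standard collection comes from $\bF_1 \to \bP^2$, and is equivalent to a toric one by \eqref{eq:contract}.

\emph{The case $\rho \geq 3$.} Now $X$ contains a $(-1)$ curve. Let $C$ be any such curve, with contraction $\pi \colon X \to X'$. As $\pi^*$ is fully faithful, it commutes with mutations. By induction, the standard collections $\Bl_C \cE'$ lie in one class $\fS_C$. This class is preserved by $\pi^* \Pic X'$, because
\[
(\Bl_C \cE') \otimes \pi^* L = \Bl_C (\cE' \otimes L),
\]
and by $\cO(K)$, because every class is. These generate $\Pic X$, since $K = \pi^* K_{X'} + C$. Thus $\fS_C$ is preserved by $\Pic X$.

Suppose that $X$ is toric. Having negative square, $C$ is a boundary component of every toric structure. By \eqref{eq:rotate}, \eqref{eq:contract} and invariance under $\Pic X$, the class $\fS_C$ contains every toric collection. In particular it is independent of $C$, and we are done. This covers $\rho = 3$: any point of $\bF_a$ can be moved to a torus-fixed point by an automorphism, so its blow-up is toric.

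It remains to show that $\fS_C = \fS_{C'}$ when $\rho \geq 4$. By Lemma \ref{lem:linked} we may assume that $C$ and $C'$ are disjoint. Let $p \colon X \to X''$ contract both, and let $\cE''$ be standard on $X''$. Then
\[
\big( \cO_C(C), \cO_{C'}(C'), p^* \cE'' \big) \in \fS_C \quad \text{and} \quad \big( \cO_{C'}(C'), \cO_C(C), p^* \cE'' \big) \in \fS_{C'}.
\]
The first two sheaves have disjoint supports, so a single mutation exchanges them.
\end{proof}

\subsection{Recognising the identity}

\begin{proposition}\label{prop:identity}
Let $\Psi \in \Auteq D(Y)$. Assume that $\Psi$ fixes each member of some collection in $\fS(Y)$ up to shift, and that $\iota^* \Psi(E) \simeq \iota^* E$ for every object $E$. Then $\Psi \simeq \Id$.
\end{proposition}

\begin{proof}
As $\Psi$ commutes with mutations, it fixes each member of every collection in $\fS(Y)$ up to shift. Standard collections contain $\cO$, so by Proposition \ref{prop:class} every line bundle $L$ is such a member. Restricting to $D$ shows that the shift is zero. Hence $\Psi(L) \simeq L$ for all $L \in \Pic Y$.

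Fix a very ample bundle $\cO(1)$. For $y \in Y$, let $P = \Psi(\cO_y)$. For $m \gg 0$, Serre vanishing gives
\[
H^0 \big( \cH^i(P)(m) \big) \simeq \Hom(\cO(-m), P[i]) \simeq \Hom(\cO(-m), \cO_y[i]).
\]
Thus $P$ is a sheaf with Hilbert polynomial $1$, that is, the structure sheaf of a point. An autoequivalence which takes structure sheaves of points to structure sheaves of points has the form $g_*(-) \otimes L_0$, with $g \in \Aut Y$ and $L_0 \in \Pic Y$ \cite[Corollary 5.23]{Huybrechts}. Since $\Psi$ fixes all line bundles, $L_0 \simeq \cO$ and $g$ preserves $\cO(1)$. The support of $\iota^* \cO_y$ is $\{y\} \cap D$, so $g$ fixes $D$ pointwise.

The automorphisms which preserve $\cO(1)$ and fix $D$ pointwise form a linear algebraic group. Its Lie algebra is contained in
\[
H^0(T_Y(-D)) = H^0(T_Y \otimes \omega_Y) = H^0(\Omega^1_Y) = 0.
\]
So $g$ has finite order, and can be linearised near any fixed point. At a node of $D$ its derivative is the identity, because both branches are fixed pointwise. Therefore $g = \Id$.
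\end{proof}

\section{Lefschetz fibrations and mirror symmetry: background}\label{sec:background}

\subsection{Lefschetz fibrations}

Let $\omega = d\lambda$ be the symplectic form on $M$. Let $\omega_\bD = d\lambda_\bD$ be a multiple of the standard area form on $\bD$, with its radial primitive. Write $\Sigma_z = w^{-1}(z)$, and take $\Sigma$ to be the fibre over a base point on $\partial \bD$. As usual for exact Lefschetz fibrations \cite{Seidel_LES, Seidel_book}, the critical values are distinct and interior, and:
\begin{itemize}
\item[(L1)] $\omega$ is positive on the fibres. Near each critical point there are complex coordinates $(x,y)$ in which $w = \text{const} + xy$ and $\omega$ is K\"ahler.
\item[(L2)] A neighbourhood of the horizontal boundary is identified with $A \times \bD$, where $A$ is a closed collar of $\partial \Sigma$. There, $w$ is the projection and $\lambda = \lambda|_\Sigma + \lambda_\bD$.
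\end{itemize}
A vanishing path $\gamma$ has a thimble $\vartheta_\gamma$ and a vanishing cycle $V_\gamma = \partial \vartheta_\gamma \subset \Sigma$. Call an embedded Lagrangian disc \emph{admissible} if, like a thimble, it has boundary in $\Sigma$ and is fibred over a path near that boundary.

The mirror fibration is specified by its fibre and vanishing cycles, so it is defined only up to deformation \cite{GP}. We will use one deformation, \emph{enlarging the base}, which replaces $\lambda$ by $\lambda + \kappa\, w^* \lambda_\bD$ for some $\kappa > 0$. This leaves parallel transport and thimbles unchanged. Up to exact symplectomorphism, it also leaves unchanged the Liouville completion with its fibre at infinity, and hence the Fukaya categories. Compactly supported symplectomorphisms are carried along, and can be conjugated back into the original domain by the Liouville flow.

\subsection{Fukaya categories}

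We need the following general properties, which are also the framework for the statement in \cite{HK2}.

\begin{itemize}
\item[(F1)] An admissible disc defines an object of $D^b\cF(w)$ up to shift, which is unchanged by isotopy through admissible discs. The thimbles of a distinguished basis of vanishing paths form a full exceptional collection. Hurwitz moves on the basis induce mutations of this collection, up to shift.
\item[(F2)] There is a restriction functor $\partial \colon D^b\cF(w) \to D^\pi\cF(\Sigma)$, which takes each $\vartheta_\gamma$ to $V_\gamma$. There is also a localisation functor $q \colon D^b\cF(w) \to D^b\cW(M)$.
\item[(F3)] A compactly supported symplectomorphism $\psi$ of $M$ acts on $D^b\cF(w)$ and $D^b\cW(M)$, taking Lagrangians to their images. We have $\partial \circ \psi_* \simeq \partial$ and $q \circ \psi_* \simeq \psi_* \circ q$.
\end{itemize}

For thimbles and mutations, see \cite[Sections 16--18]{Seidel_book}. For the rest, one realises $D^b\cF(w)$ as the partially wrapped category whose stop is a fibre at infinity \cite{GPS}. Then $q$ is stop removal, and $\partial$ is adjoint to the Orlov functor \cite{Sylvan}. The latter is defined in a neighbourhood of the stop, which can be taken disjoint from the support of $\psi$.

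Note that $H^1(M, \partial M) \simeq H_3(M) = 0$. So $\psi$ is automatically exact, and has a unique grading which is trivial near $\partial M$. We always use this grading.

\subsection{Homological mirror symmetry}

\begin{theorem}[{\cite[Theorem 1.1 and Section 4]{HK1}}]\label{thm:hms}
There are equivalences $D^\pi \cF(\Sigma) \simeq \Perf(D)$, $D^b \cF(w) \simeq D(Y)$ and $D^b \cW(M) \simeq D(U)$ under which $\partial$ corresponds to $\iota^*$ and $q$ to $j^*$. The second one takes the thimbles of a distinguished basis $\gamma_0, \ldots, \gamma_n$ to the exceptional collection $\cE = (E_0, \ldots, E_n)$ from which $w$ is constructed.
\end{theorem}

The first equivalence is due to Lekili--Polishchuk \cite{LP}. The collections used to construct $w$ are those of \cite[Section 2.3]{HK1}. They are obtained by the operations $\Bl_C$ and by mutations, starting either from a toric collection or from the collection $[0,S]$ on $\bF_a$, where $S$ is the negative section. By Proposition \ref{prop:class} and its proof, $\cE \in \fS(Y)$. This is all that we need to know about $\cE$.

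\section{Symplectomorphisms from braids}\label{sec:Aside}

\subsection{Isomorphic vanishing cycles}

The following is well known; \cite{HKK} has much more general statements.

\begin{lemma}\label{lem:curves}
Let $V, V' \subset \Sigma$ be exact embedded circles with brane structures. If they are isomorphic up to shift in $D^\pi\cF(\Sigma)$, then they are smoothly isotopic.
\end{lemma}

\begin{proof}
Let $V^\xi$ be $V$ twisted by the rank one local system $\xi$ with holonomy $-1$. Then $HF^*(V^\xi, V) = H^*(S^1; \xi) = 0$, whereas $HF^*(V,V) \neq 0$. Hence
\[
HF^*(V^\xi, V') = 0 \quad \text{and} \quad HF^*(V, V') \neq 0.
\]
The first of the underlying Floer complexes is the second one twisted by the pullback of $\xi$ to the space of paths from $V$ to $V'$. So this pullback has non-trivial holonomy around some loop of paths. Such a loop is a free homotopy from an odd power of $V$ to a power of $V'$.

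Exact embedded circles are not contractible, and so do not represent proper powers in $\pi_1(\Sigma)$ \cite[Proposition 1.4]{FM}. As this group is free, $V$ is conjugate to $V'$ or to its inverse. Finally, homotopic non-contractible simple closed curves are isotopic \cite[Proposition 1.10]{FM}.
\end{proof}

\subsection{Lifting braids: construction}

By a \emph{braid} we will mean a compactly supported Hamiltonian diffeomorphism $\beta$ of $\bD$ which permutes the critical values and is a translation near each of them. Every element of the braid group has such a representative: move the critical values along the strands using a Hamiltonian which is affine near each moving point.

\begin{proposition}\label{prop:lift}
Let $\gamma_0, \ldots, \gamma_n$ be a distinguished basis and $\beta$ a braid. Assume that $V_{\gamma_i}$ and $V_{\beta\gamma_i}$ are smoothly isotopic in $\Sigma$ for every $i$. Then, after enlarging the base, there is a compactly supported symplectomorphism $\psi$ of $M$ such that each $\psi(\vartheta_{\gamma_i})$ is isotopic to $\vartheta_{\beta\gamma_i}$ through admissible discs.
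\end{proposition}

\begin{proof}
\emph{Step 1: a smooth lift.} We construct a diffeomorphism $G$ of $M$ with $w \circ G = \beta \circ w$ which is the identity near the vertical boundary, equals $\Id \times \beta$ on $A \times \bD$, and is holomorphic near the critical points.

For a regular value $z$, let $P_z$ be the space of diffeomorphisms $\Sigma_z \to \Sigma_{\beta(z)}$ which are the identity on $A$. These spaces form a fibre bundle $P$ over the regular values. By the Earle--Schatz theorem \cite{ES}, the components of each $P_z$ are contractible. Near $\partial \bD$ we take the identity section of $P$.

Let $c$ be the critical value at the end of $\gamma = \gamma_i$. Choose charts $\{ |x|, |y| \leq 2\epsilon \}$ as in (L1) at the critical points over $c$ and $\beta(c)$. Let $N$ be a disc about $c$, of radius much smaller than $\epsilon^2$, on which $\beta$ is a translation and whose boundary meets $\gamma$ in a single point $z$. Over $N$, the identity map between the two charts covers $\beta$. It restricts to an orientation-preserving diffeomorphism $e$ from an annulus in $\Sigma_z$ to an annulus in $\Sigma_{\beta(z)}$. Up to isotopy, the cores of these annuli are the transports of $V_\gamma$ along $\gamma$ and of $V_{\beta\gamma}$ along $\beta\gamma$.

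Extend the identity section along $\gamma$ as far as $z$, with final value $f \in P_z$. By hypothesis, $f$ and $e$ take the first core to isotopic curves. Swapping $x$ and $y$ in one chart reverses the core, so we may assume that they are isotopic as oriented curves. By isotopy extension and uniqueness of tubular neighbourhoods, we can then alter the section along $\gamma$ so that $f = e$ on the annulus.

Removing $\{ |x|, |y| < \epsilon \}$ from $w^{-1}(N)$ leaves a surface bundle over $N$. Trivialise it, extending the product structure on $A \times N$, and using $x$, respectively $y$, as fibre coordinate on the part of the chart where $|x| \geq \epsilon$, respectively $|y| \geq \epsilon$. Do the same over $\beta(N)$. Over $N$, define $G$ to be the identity in the charts and the constant map $f$ in these trivialisations. The two definitions agree on the overlap.

Doing this for every $i$ defines $G$ over the union of a neighbourhood of $\partial \bD$, the paths $\gamma_i$ and the small discs. What remains of $\bD$ is a single two-cell. As the components of the fibres of $P$ are simply connected, our section extends over this cell. Smoothing it gives $G$.

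\emph{Step 2: a symplectic lift.} Let $\omega_t = (1-t)\omega + t\, G^*\omega$, for $t \in [0,1]$. These forms are positive on fibres and K\"ahler near the critical points. Since $\beta$ preserves area, they equal $\omega$ on $A \times \bD$, as they do near the vertical boundary. In the expansion
\[
(\omega_t + \kappa\, w^*\omega_\bD)^2 = \omega_t^2 + 2\kappa\, \omega_t \wedge w^*\omega_\bD,
\]
the first term is positive near the critical points, and the second is positive at all other points. By compactness, the sum is positive everywhere for all $t$ once $\kappa$ is large. As $G$ preserves $w^*\omega_\bD$, enlarging the base by $\kappa$ replaces each $\omega_t$ with $\omega_t + \kappa\, w^*\omega_\bD$. We may thus assume that every $\omega_t$ is symplectic.

Next we cut $G$ off near the horizontal boundary. Let $H_s$ be a compactly supported Hamiltonian generating $\beta$. Let $\chi \colon A \to [0,1]$ equal one near $\partial \Sigma$ and zero near the inner boundary of $A$. Let $h$ be the time-one flow of $\chi H_s$ on $A \times \bD$, extended by the identity. Then $G' = G \circ h^{-1}$ has compact support. Moreover $(G')^*\omega = \omega_1$, because $h$ preserves $\omega$ and is supported where $\omega_1 = \omega$. Hence
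\[
\omega_t = \omega + t\, d\big( (G')^*\lambda - \lambda \big),
\]
and the one-form in brackets vanishes near $\partial M$. Moser's argument gives a compactly supported isotopy $\mu_t$ with $\mu_0 = \Id$ and $\mu_t^*\omega_t = \omega$. So $\psi = G' \circ \mu_1$ is a compactly supported symplectomorphism.

\emph{Step 3: thimbles.} Let $\vartheta^t$ be the thimble of $\gamma = \gamma_i$ with respect to $\omega_t$. It varies smoothly with $t$. It avoids $A \times \bD$, where parallel transport is trivial, so $G' = G$ on it. Now $G \colon (M, \omega_1) \to (M, \omega)$ is a symplectomorphism covering $\beta$, and so takes $\vartheta^1$ to $\vartheta_{\beta\gamma}$. The discs $\psi(\mu_t^{-1} \vartheta^t)$ are Lagrangian for $\omega$. They agree with $\vartheta^t$ near the boundary, so they are admissible. At $t = 0$ and $t=1$ they are $\psi(\vartheta_\gamma)$ and $G'(\vartheta^1) = \vartheta_{\beta\gamma}$.
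\end{proof}

\subsection{Mirror theorem}

\begin{theorem}\label{thm:general}
Let $\Phi \in \Auteq D(Y)$. Assume that $\Phi$ preserves the class $\fS(Y)$, and that $\iota^*\Phi(E) \simeq \iota^* E$ for every object $E$. Then there is a compactly supported symplectomorphism $\psi$ of $M$ whose action on $D^b\cF(w)$ corresponds to $\Phi$.
\end{theorem}

\begin{proof}
Identify the two sides using Theorem \ref{thm:hms}. By the first assumption, a sequence of mutations takes $\cE$ to $\Phi(\cE)$, up to shifts. Apply the corresponding Hurwitz moves to $\gamma_0, \ldots, \gamma_n$. The braid group acts transitively on isotopy classes of distinguished bases, so the result is isotopic to $\beta\gamma_0, \ldots, \beta\gamma_n$ for some braid $\beta$. By (F1), $\vartheta_{\beta\gamma_i} \simeq \Phi(E_i)$ up to shift. By (F2) and the second assumption, we have, again up to shift,
\[
V_{\beta\gamma_i} \simeq \iota^* \Phi(E_i) \simeq \iota^* E_i \simeq V_{\gamma_i}.
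\]
These curves are isotopic by Lemma \ref{lem:curves}. Proposition \ref{prop:lift} and (F1) now give a compactly supported symplectomorphism $\psi$ with $\psi_*(E_i) \simeq \Phi(E_i)$ up to shift.

Thus $\Psi = \Phi^{-1} \circ \psi_*$ fixes each $E_i$ up to shift. By the second assumption and (F3), every object $E$ satisfies $\iota^*\Psi(E) \simeq \iota^* \psi_*(E) \simeq \iota^* E$. Proposition \ref{prop:identity} shows that $\Psi \simeq \Id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi$ be $\otimes \cL$ or $\varphi_*$. It preserves $\fS(Y)$ by Proposition \ref{prop:class}. We have $\iota^* \circ \Phi \simeq \iota^*$, because $\cL|_D \simeq \cO_D$ in the first case and $\varphi^{-1} \circ \iota = \iota$ in the second. Theorem \ref{thm:general} gives a compactly supported symplectomorphism $\psi$ with $\psi_* \simeq \Phi$ on $D(Y)$.

Let $\Phi_U$ be $\otimes \cL|_U$, respectively $(\varphi|_U)_*$. By (F3),
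\[
\psi_* \circ j^* \simeq j^* \circ \psi_* \simeq j^* \circ \Phi \simeq \Phi_U \circ j^*.
\]
As $j^* \colon D(Y) \to D(U)$ is a localisation, it follows that $\psi_* \simeq \Phi_U$ on $D(U)$.
\end{proof}

\end{document}
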